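\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\title{Every Jordan Loop, Sufficiently Stretched,\\
Inscribes Every Rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}

\def\R{\mbox{\boldmath{$R$}}}
\def\Z{\mbox{\boldmath{$Z$}}}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma$ be an arbitrary Jordan loop. We prove that $T(\gamma)$
has an inscribed rectangle of every aspect ratio, and in particular an
inscribed square, for all $T$ outside a compact subset of $SL_2(\R)$.
Thus the Square Peg Conjecture and the Rectangular Peg Conjecture hold
for all but a bounded family of the affine images of any given loop.
We assume no regularity.
\end{abstract}

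\section{Introduction}

By a {\it Jordan loop\/} we mean a subset of the plane homeomorphic to
a circle. A polygon is {\it inscribed\/} in a set if its vertices lie
in the set. The {\it Square Peg Conjecture\/}, posed by O. Toeplitz in
1911, says that every Jordan loop has an inscribed square. The {\it
Rectangular Peg Conjecture\/} says that every Jordan loop has an
inscribed rectangle of every aspect ratio. Both are open. The survey
[{\bf Ma\/}] describes the first century of work on them.

A lot is now known under regularity hypotheses. J. Greene and A. Lobb
[{\bf GL1\/}] proved the Rectangular Peg Conjecture for smooth loops.
Following T. Tao's integration approach [{\bf Ta\/}] and the Floer
theory of [{\bf GL2\/}], T. Asano and Y. Ike [{\bf AI1\/}] proved it for
{\it Liouville regular\/} loops. Roughly, these are the loops along
which $\int y\,dx$ makes sense as a continuous function. They include
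rectifiable loops, loops of finite $p$-variation for $p<2$, and
boundaries of H\"older domains. See [{\bf AI2\/}] and [{\bf LP\/}].
Loops which spiral too much are not Liouville regular, and neither are
any of their affine images.

Much less is known about arbitrary loops. H. Vaughan showed that each
one has an inscribed rectangle; see [{\bf Me\/}]. R. Schwartz
[{\bf S\/}] proved a trichotomy for the space of inscribed rectangles,
and deduced that their vertices omit at most $4$ points of the loop.
In 2026, Greene and Lobb [{\bf GL3\/}] showed that the aspect ratios of
the inscribed rectangles form a set of positive measure. None of these
theorems guarantees a square.

We will prove that both conjectures become true for an arbitrary loop
as soon as the loop is stretched enough, in any direction. The {\it
distortion\/} of an invertible linear map $T$ of the plane is the ratio
of its larger singular value to its smaller one.

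\begin{theorem}[Stretching]
\label{main}
For every Jordan loop $\gamma$ there is a constant $K$ with the
following property. If $T$ is an invertible linear map of distortion at
least $K$, then $T(\gamma)$ has an inscribed rectangle of every aspect
ratio.
\end{theorem}

Here are three consequences. For the first, recall that the inner
products on $\R^2$, taken up to scale, form a copy of the hyperbolic
plane. Each inner product has its own notion of a square.

\begin{corollary}
\label{hyp}
For every Jordan loop $\gamma$, the inner products with respect to which
$\gamma$ has no inscribed square form a bounded subset of the hyperbolic
plane.
\end{corollary}

\begin{corollary}
\label{lattice}
For every Jordan loop $\gamma$, the loop $T(\gamma)$ has an inscribed
rectangle of every aspect ratio for all but finitely many
$T \in SL_2(\Z)$.
\end{corollary}

\begin{corollary}
\label{equiv}
The Square Peg Conjecture is true if and only if the map
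$(x,y) \to (x/2,y)$ sends every Jordan loop having an inscribed square
to another such loop.
\end{corollary}

\noindent
{\bf Remarks:\/}
\newline
(1) We do not prove the Square Peg Conjecture, which says that the
bounded set in Corollary \ref{hyp} is empty. Our constant $K$ depends on
$\gamma$. Since $\gamma=T(T^{-1}\gamma)$, the existence of a constant
independent of $\gamma$ is equivalent to the Rectangular Peg Conjecture.
\newline
(2) By Vaughan's theorem, {\it some\/} linear image of $\gamma$ has an
inscribed square. The point of the Stretching Theorem is that one may
prescribe both the linear map and the aspect ratio.
\newline
(3) For comparison, the lower bound in [{\bf GL3\/}] for the measure of
the set of angles between the diagonals of rectangles inscribed in
$T(\gamma)$ tends to $0$ as the distortion of $T$ grows.
\newline

The proof rests on a dichotomy. Let $x$ be a nonzero linear functional,
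which we picture as the horizontal coordinate. A {\it crossing\/} is an
embedded arc $\gamma:[p,q] \to \R^2$ such that $x(\gamma(t))$ lies
strictly between $x(\gamma(p))$ and $x(\gamma(q))$ for all $p<t<q$.
A {\it zigzag\/} is a crossing on which $x \circ \gamma$ is not monotone.
Here and below, monotone means weakly monotone.

\begin{theorem}
\label{tame}
Suppose that a Jordan loop contains no zigzag with respect to some
nonzero linear functional. Then the loop has an inscribed rectangle of
every aspect ratio.
\end{theorem}

Let $S_{\lambda}(x,y)=(\lambda x,y)$.

\begin{theorem}
\label{zigzag}
Let $\gamma$ be a zigzag with respect to the coordinate $x$. There is a
constant $K$ and a neighborhood $U$ of the identity in $SO(2)$ such that
$S_{\lambda}R(\gamma)$ has an inscribed rectangle of every aspect ratio
whenever $\lambda \geq K$ and $R \in U$.
\end{theorem}

We get Theorem \ref{tame} by showing that a loop with no zigzag cannot
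spiral, and then quoting the theorem of Asano and Ike. The heart of the
paper is Theorem \ref{zigzag}, whose proof needs only Brouwer degree.
So, the backtracking which can make a loop too wild for the symplectic
methods is the very thing which produces our rectangles.

The idea is as follows. Think of a zigzag as three strokes joined by a
turn on the right and a turn on the left. We slide one chord along the
first stroke and another along the last. Either chord may swing around
the adjacent turn, but we forbid them to do this simultaneously. The
resulting configuration space is an $L$-shaped polyhedron in $\R^4$. For
large $\lambda$, the rectangle equation has no solution on its boundary
and has degree $\pm 1$ inside, however rough the zigzag is. Two opposite
vertices are confined to disjoint arcs, so the rectangle cannot collapse
to a point. The limit $\lambda \to \infty$, in which a square turns into
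an additive relation among $4$ points on a vertical line, already appears
in Tao's study [{\bf Ta\/}] of periodic versions of the problem.

The paper is organized as follows. In \S 2 we derive the Stretching
Theorem and its corollaries from Theorems \ref{tame} and \ref{zigzag},
and we set up some tools. In \S 3 we prove Theorem \ref{tame}. In \S 4 we
build the configuration space and compute a degree. In \S 5 we prove
Theorem \ref{zigzag}.

\newpage

\section{The Stretching Theorem}

\subsection{The Main Argument}

Assume Theorems \ref{tame} and \ref{zigzag}, and let $\gamma$ be a Jordan
loop.
\newline
\newline
{\bf Case 1:\/} Suppose $\gamma$ contains no zigzag with respect to some
nonzero functional $\ell$. For any invertible $T$, the loop $T(\gamma)$
contains no zigzag with respect to $\ell \circ T^{-1}$. By Theorem
\ref{tame} we can take $K=1$.
\newline
\newline
{\bf Case 2:\/} Otherwise $R_0(\gamma)$ contains a zigzag with respect to
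$x$ for every rotation $R_0$. Theorem \ref{zigzag} gives a constant which
works for all rotations near $R_0$. Since $SO(2)$ is compact, there is a
single $K$ such that $S_{\lambda}R(\gamma)$ has an inscribed rectangle of
every aspect ratio for all $\lambda \geq K$ and all $R \in SO(2)$. By the
singular value decomposition, a linear map of distortion $\lambda$ is some
$S_{\lambda}R$ followed by a similarity. This proves Theorem \ref{main}.
\newline

The pullback of the standard inner product by $T$ has hyperbolic distance
$\log \lambda$ from the standard one, where $\lambda$ is the distortion of
$T$. This gives Corollary \ref{hyp}. Corollary \ref{lattice} holds because
only finitely many elements of $SL_2(\Z)$ have distortion less than $K$.
For the nontrivial direction of Corollary \ref{equiv}, note that
$S_{2^k}(\gamma)$ has an inscribed square for large $k$, and apply the
given map $k$ times.

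\subsection{The Rectangle Equation}

We write $v=(v_x,v_y)$ for the coordinates of a vector. Given
$\lambda \geq 1$ and an aspect ratio $r \in (0,1]$, define
\begin{equation}
\label{constants}
\eta=\frac{r}{\lambda}, \hskip 30 pt \kappa=\frac{1}{r\lambda}.
\end{equation}
Suppose that two vectors $e$ and $v$, not both zero, satisfy
\begin{equation}
\label{rect}
e_x=\eta v_y, \hskip 30 pt v_x=-\kappa e_y.
\end{equation}
Then $S_{\lambda}e=r(v_y,-\lambda v_x)$. This vector is perpendicular to
$S_{\lambda}v$ and $r$ times as long. Hence $S_{\lambda}$ maps any $4$
points of the form
$$z, \hskip 20 pt z+e, \hskip 20 pt z+v+e, \hskip 20 pt z+v$$
to the vertices of a nondegenerate rectangle of aspect ratio $r$.

\subsection{Chord Angles and Caps}
\label{angles}

Let $\gamma$ be an embedded arc. We write $\gamma(t)=(x(t),y(t))$, and we
often name a subarc by its parameter interval. For $s<t$, the {\it chord\/}
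$(s,t)$ is the nonzero vector $\gamma(t)-\gamma(s)$. The set of pairs $s<t$
is convex, so the chord has a continuous argument $\Theta(s,t) \in \R$,
unique up to adding a multiple of $2\pi$. This function comes from
H. Hopf's proof [{\bf Ho\/}] of the Umlaufsatz. Let
$$I_k=[k\pi-\pi/2,\ k\pi+\pi/2].$$
We say that a chord {\it points right\/} if its first coordinate is
$\geq 0$ and {\it points left\/} if its first coordinate is $\leq 0$. We
will use one observation many times: On a connected family of chords which
point right, $\Theta$ stays in a single $I_k$ with $k$ even. For chords
which point left, the same holds with $k$ odd.

A subarc $[p,q]$ is a {\it right cap\/} if $x(p)=x(q)<x(t)$ for all
$t \in (p,q)$. We define {\it left caps\/} by reversing the inequality. The
{\it angle\/} of the cap is $\Theta(p,q)$. The cap {\it rises\/} if
$y(q)>y(p)$ and otherwise {\it falls\/}. The {\it tips\/} of a right cap
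are the times in it where $x$ is largest, and the tips of a left cap are
the times where $x$ is smallest. The next lemma has a mirror version for
left caps.

\begin{lemma}
\label{cap}
Let $J=[p,q]$ be a right cap. There is an even $j$ and an odd $k$ such that
$I_j \cap I_k=\{\Theta(p,q)\}$ and such that, for every tip $m$,
$$\Theta(s,m) \in I_j \quad (p \leq s<m), \hskip 30 pt
\Theta(m,t) \in I_k \quad (m<t \leq q).$$
Moreover, suppose $C \subset J$ is a right cap containing a tip of $J$, or a
left cap whose ends are tips of $J$. Then $C$ and $J$ have the same angle.
\end{lemma}

\startproof
The chords of $J$ starting at $p$ point right, so their angles lie in one
$I_j$. The chords ending at $q$ point left, so their angles lie in one
$I_k$. These intervals both contain $\Theta(p,q)$, and they have at most one
point in common. The chords $(s,m)$ point right and include $(p,m)$. The
chords $(m,t)$ point left and include $(m,q)$. This proves the first
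statement.

Let $C=[s,t]$. If $s$ and $t$ are tips then $\Theta(s,t) \in I_j \cap I_k$.
Suppose instead that $C$ is a right cap containing a tip $m$. The chords of
$C$ starting at $s$ point right and include $(s,m)$, so
$\Theta(s,t) \in I_j$. In the same way $\Theta(s,t) \in I_k$.
\endproof

\newpage

\section{Loops without Zigzags}

In this chapter we prove Theorem \ref{tame}. After a rotation, we can assume
that $\gamma$ is a Jordan loop all of whose crossings with respect to $x$
are monotone. Such a loop can still be complicated, because many of its
turns can line up along the same vertical line.

\subsection{Bounded Winding}

\begin{lemma}
\label{same}
If $C \subset J$ are caps in $\gamma$, then both rise or both fall.
\end{lemma}

\startproof
We show that $C$ and $J$ have the same angle. By symmetry we can assume that
$J=[p,q]$ is a right cap. If the interior of $C$ contains a tip of $J$, then
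$C$ is a right cap and Lemma \ref{cap} applies.

Suppose not. Let $m$ and $m'$ be the first and last tips of $J$. The arcs
$[p,m]$ and $[m',q]$ are crossings, hence monotone, so neither contains $C$.
Therefore $C$ lies in a left cap $J'$ whose ends are tips of $J$. By Lemma
\ref{cap}, the caps $J$ and $J'$ have the same angle. Now we repeat the
argument with $J'$ in place of $J$. Each repetition discards an arc, namely
$[p,m]$, whose horizontal width is at least that of $C$. By uniform
continuity, this can happen only finitely many times.
\endproof

Given a loop and a point $z$ not on it, we say that the loop {\it winds at
most $W$ about\/} $z$ if a continuous argument of the vector from $z$ to the
loop has oscillation at most $W$ on every parameter interval of one period.

\begin{lemma}
\label{wind}
There is some $W$ such that $\gamma$ winds at most $W$ about every point
$z \not\in \gamma$.
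\end{lemma}

\startproof
Let $[a,b]$ be the range of $x$ on $\gamma$. By uniform continuity, $\gamma$
contains a finite number $N \geq 2$ of crossings joining the lines $x=a$ and
$x=b$. Between two consecutive ones there is a compact arc, possibly a
point, which meets only one of these lines.

Let $c$ be the first coordinate of $z$. If $c \not\in (a,b)$, then $\gamma$
winds at most $\pi$ about $z$. So, suppose $a<c<b$. Cut each of the $N$
crossings at a point where $x=c$. This divides $\gamma$ into $N$ {\it
pieces\/}. Each piece misses one of the two extreme lines, and therefore
lies in a cap. For instance, if $x>a'>a$ on the piece, then it lies in the
closure of a component of $\gamma \cap \{x>a'\}$.

The point $z$ divides the line $x=c$ into two rays. Call a cap a {\it
passage\/} if it has one end on each ray. There are finitely many passages,
each lies in a piece, and they alternately rise and fall as we go around
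$\gamma$. By Lemma \ref{same}, a piece contains at most one passage. Hence
there are at most $N$ passages. The argument of $\gamma-z$ has oscillation
$\pi$ along a passage. Between consecutive passages (or everywhere, if there
are none) $\gamma$ misses one of the rays, so the oscillation there is at
most $2\pi$. We can take $W=3\pi(N+1)$.
\endproof

\subsection{Smooth Approximation}

A parametrized Jordan loop is {\it Liouville regular\/} if it is a uniform
limit of smooth Jordan loops $(x_n(t),y_n(t))$ such that the functions
$$f_n(t)=\int_0^t y_n\,dx_n$$
converge uniformly on compact subsets of $\R$. The main theorem of
[{\bf AI1\/}] says the following. (According to [{\bf AI2\/}],
S. Guillermou found this result independently.)

\begin{theorem}[Asano--Ike]
A Liouville regular Jordan loop has an inscribed rectangle of every aspect
ratio.
\end{theorem}

So, the next lemma completes the proof of Theorem \ref{tame}. As in
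[{\bf AI2\/}], we approximate by level curves of the Riemann map.

\begin{lemma}
A Jordan loop $\gamma$ which winds at most $W$ about every point of its
complement has a Liouville regular parametrization.
\end{lemma}

\startproof
Let $\phi$ be a conformal map from the unit disk onto the region bounded by
$\gamma$. By Carath\'eodory's theorem, $\phi$ extends to a homeomorphism of
the closures. The smooth Jordan loops
$\gamma_{\rho}(t)=\phi(\rho \exp(it))$ converge uniformly to a
parametrization of $\gamma$ as $\rho \to 1$.

We claim that $\gamma_{\rho}$ winds at most $W+4\pi$ about every
$z \not\in \gamma_{\rho}$. If $z$ is outside $\gamma$, then $\arg(\phi-z)$
is harmonic in the disk, continuous on its closure, and has oscillation at
most $W$ on the boundary. The claim follows from the maximum principle. If
$z=\phi(\zeta_0)$ is inside $\gamma$, we apply the same reasoning to the
argument of the nonvanishing function
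$$\frac{\phi(\zeta)-z}{\zeta-\zeta_0}.$$
A circle winds at most $2\pi$ about any point not on it. So, this argument
has oscillation at most $W+2\pi$ on the closed disk, and multiplying back by
$\zeta-\zeta_0$ adds at most $2\pi$ on the circle $|\zeta|=\rho$. The case
$z \in \gamma$ follows by continuity.

Take a subarc of $\gamma_{\rho}$ of diameter $\delta$ and close it up with a
line segment. The winding number of the resulting closed curve is at most
$(W+5\pi)/2\pi$ in absolute value, and it vanishes outside a disk of radius
$\delta$. By Green's formula, the integral over the subarc satisfies
$$\bigg|\int y\,dx\bigg| \leq \frac{W+5\pi}{2}\,\delta^2+
\delta \max_{\gamma}|y|.$$
The maps $\gamma_{\rho}$ are equicontinuous, so this estimate shows that
their primitives are equicontinuous as well. The Arzel\`a--Ascoli Theorem
now gives a sequence $\rho_n \to 1$ along which the primitives converge.
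\endproof

\newpage

\section{The Degree of a Zigzag}

\subsection{A Normal Form}

Let $\gamma:[p,q] \to \R^2$ be a zigzag, oriented so that $x(p)<x(q)$. The
truth of Theorem \ref{zigzag} is unaffected if we translate $\gamma$, dilate
it, or reflect it in the horizontal axis.

Choose $s_0<t_0$ so as to maximize $x(s_0)-x(t_0)$. The maximum is positive,
and we normalize so that $x(s_0)=1$ and $x(t_0)=-1$. By maximality,
$x \leq 1$ on $[p,t_0]$ and $x \geq -1$ on $[s_0,q]$. Since $\gamma$ is a
crossing, $x(p)<-1$ and $x(q)>1$. Define
$$p_*=\sup\{t:\ x(t)<-1\}, \hskip 30 pt q_*=\inf\{t:\ x(t)>1\}.$$
Then $p_*<s_0<t_0<q_*$, and $|x| \leq 1$ on $[p_*,q_*]$. We call a time in
$[p_*,q_*]$ a {\it left contact\/} if $x=-1$ there and a {\it right
contact\/} if $x=1$ there. Thus $p_*$ is a left contact and $q_*$ is a right
contact. We single out six more contacts.
\begin{itemize}
\item $p_1$ is the first right contact, $p_3$ is the first left contact
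after $p_1$, and $p_2$ is the last right contact before $p_3$.
\item $q_1$ is the last left contact, $q_3$ is the last right contact
before $q_1$, and $q_2$ is the first left contact after $q_3$.
\end{itemize}
We have
$$p_*<p_1 \leq p_2<p_3 \leq q_2, \hskip 30 pt
p_2 \leq q_3<q_2 \leq q_1<q_*.$$
The arcs $[p_1,p_2]$ and $[q_2,q_1]$ are the two turns. For the letter $Z$
they are single points, and $[p_2,p_3]=[q_3,q_2]$ is the middle stroke.

\begin{lemma}
\label{order}
After reflecting $\gamma$ if necessary, and choosing the branch of $\Theta$
suitably, the following holds. Let $s \in [p_*,p_2]$ and $t \in [q_2,q_*]$.
\begin{enumerate}
\item If $s$ is a left contact then $y(s)<y(p_3)$.
\item If $t$ is a right contact then $y(t)>y(q_3)$.
\item If $s$ or $t$ is a contact then $\Theta(s,t) \in (-\pi/2,3\pi/2)$.
\end{enumerate}
\end{lemma}

\startproof
We only consider chords of $[p_*,q_*]$. Choose the branch so that
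$\Theta(p_*,q_*) \in I_0$. The chords starting at $p_*$ and the chords ending
at $q_*$ point right, so their angles lie in $I_0$. The chords starting at
any given left contact point right, and one of them ends at $q_*$. So, their
angles lie in $I_0$. The same goes for the chords ending at a right contact.

The chords starting at a right contact $m<q_*$ point left, so their angles
lie in $I_{k(m)}$ for some odd $k(m)$. Since $\Theta(m,q_*) \in I_0$, we have
$k(m)=\pm 1$. Similarly, the chords ending at a left contact $\ell>p_*$ have
their angles in $I_{k(\ell)}$ with $k(\ell)=\pm 1$. If $m<\ell$ then the
chord $(m,\ell)$ belongs to both families, so $k(m)=k(\ell)$. As $p_1<q_1$,
all right contacts before $q_1$ and all left contacts after $p_1$ have the
same value of $k$. Reflecting if necessary, we make this value $1$.

It follows that a chord has its angle in $I_0 \cap I_1=\{\pi/2\}$ if it
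joins two left contacts separated by $p_1$, or two right contacts separated
by $q_1$. A left contact in $[p_*,p_2]$ comes before $p_1$, and a right
contact in $[q_2,q_*]$ comes after $q_1$. This gives Statements 1 and 2. In
Statement 3 we have $\Theta(s,t) \in I_0 \cup I_1$. If this chord is vertical
then $s$ and $t$ are contacts of the same kind, and so the angle is $\pi/2$.
This rules out the two endpoints of $I_0 \cup I_1$.
\endproof

We need to go slightly beyond $[p_*,q_*]$. Let $p_0$ be the last time at
which $x$ attains its minimum on a short interval $[p_*-\delta,p_*]$. Let
$q_0$ be the first time at which $x$ attains its maximum on
$[q_*,q_*+\delta]$. Then $x(p_0)<-1$ and $x(q_0)>1$. Define
$$Z=\{(s,t) \in [p_0,p_2] \times [q_2,q_0]:\
|x(s)| \geq 1\ {\rm or\/}\ |x(t)| \geq 1\}.$$
As $\delta \to 0$ this set shrinks to the compact set of pairs in Statement
3. So, for small $\delta$,
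\begin{equation}
\label{notdown}
\Theta(Z) \subset (-\pi/2,3\pi/2).
\end{equation}

Let $\alpha$ and $\beta$ be the restrictions of $\gamma$ to $[p_0,p_3]$ and
$[q_3,q_0]$. For small $\delta$, the coordinates of $\alpha$ have these
properties.
\begin{itemize}
\item[A1.] $x(p_0)<-1$, and $x(p_0)<x \leq 1$ on $(p_0,p_3]$.
\item[A2.] $x(p_1)=x(p_2)=1$, and $x<1$ outside $[p_1,p_2]$.
\item[A3.] $x(p_3)=-1$, and $x>-1$ on $[p_1,p_3)$.
\item[A4.] $y(s)<y(p_3)$ if $s \leq p_*$, and also if $s \leq p_2$ and
$x(s)=-1$.
\end{itemize}
The coordinates of $\beta$ have the symmetric properties.
\begin{itemize}
\item[B1.] $x(q_0)>1$, and $-1 \leq x<x(q_0)$ on $[q_3,q_0)$.
\item[B2.] $x(q_1)=x(q_2)=-1$, and $x>-1$ outside $[q_2,q_1]$.
\item[B3.] $x(q_3)=1$, and $x<1$ on $(q_3,q_1]$.
\item[B4.] $y(t)>y(q_3)$ if $t \geq q_*$, and also if $t \geq q_2$ and
$x(t)=1$.
\end{itemize}
We fix such a $\delta$. We call any pair of continuous paths, defined on
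these two intervals and having these eight properties, {\it admissible\/}.
Admissible paths need not be embedded, and they may cross each other.

\subsection{The Configuration Space}

Let $D \subset \R^4$ be the set of points $(s,s',t',t)$ such that
$$p_0 \leq s \leq s' \leq p_3, \hskip 15 pt s \leq p_2, \hskip 30 pt
q_3 \leq t' \leq t \leq q_0, \hskip 15 pt t \geq q_2,$$
and such that
\begin{equation}
\label{ell}
s' \leq p_1 \hskip 15 pt {\rm or\/} \hskip 15 pt t' \geq q_1.
\end{equation}
Equation \ref{ell} is the rule that only one chord at a time may swing
around its turn. The set $D$ is compact, and $\partial D$ is covered by
closed subsets of $D$ of three kinds.
\begin{itemize}
\item The {\it diagonals\/} are $\{s=s'\}$ and $\{t=t'\}$.
\item The {\it gates\/} are $\{s=p_2\}$ and $\{t=q_2\}$.
\item The {\it walls\/} are
$$\{s=p_0\}, \hskip 20 pt \{s'=p_3\}, \hskip 20 pt
\{s'=p_1,\ t' \leq q_1\},$$
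$$\{t=q_0\}, \hskip 20 pt \{t'=q_3\}, \hskip 20 pt
\{t'=q_1,\ s' \geq p_1\}.$$
\end{itemize}
A pair of paths $(\alpha,\beta)$ gives three vector valued functions on $D$:
\begin{equation}
\label{efd}
e=\alpha(s')-\alpha(s), \hskip 20 pt
f=\beta(t)-\beta(t'), \hskip 20 pt
d=\beta(t)-\alpha(s).
\end{equation}
When $e=f$, the four points form a parallelogram, possibly degenerate, with
sides $e$ and $d-e$. In what follows, the variables $s,s'$ always refer to
$\alpha$ and the variables $t,t'$ always refer to $\beta$.

\begin{lemma}
\label{wall}
Let $(\alpha,\beta)$ be admissible. Consider a point on a wall or a gate at
which $e=f$ and $e_x=0$. Then $|x(s)| \geq 1$ or $|x(t)| \geq 1$. If the
point is on a gate then $e=0$. If it is on a wall then
$d_x+\kappa e_y \not= 0$ for every $\kappa \geq 0$.
\end{lemma}

\startproof
Note that $x(s)=x(s')$ and $x(t)=x(t')$. Reversing time and rotating the
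plane by $\pi$ exchanges the roles of $\alpha$ and $\beta$. It exchanges $e$
with $f$ and preserves $d$. So, it suffices to treat the following $4$ cases.
In each one we have $|x(s)| \geq 1$.

Suppose $s=p_2$. By A2 we have $s'=s$. Hence $e=0$.

Suppose $s=p_0$. By A1 we have $s'=s$, so $e=0$. Also $d_x>0$, because
$x(s)<-1 \leq x(t)$.

Suppose $s'=p_3$. Then $x(s)=-1$, and A4 gives $e_y>0$. Equation \ref{ell}
gives $t' \geq q_1$. Since $f \not= 0$ we have $t>q_1$, and so $x(t)>-1$ by
B2. Hence $d_x>0$, and $d_x+\kappa e_y>0$.

Suppose $s'=p_1$ and $t' \leq q_1$. By A2 we have $s=s'$, so $e=f=0$. If
$d_x=0$ then $x(t')=x(t)=1$. Now B3 gives $t'=q_3$ and B4 gives $f_y>0$.
This is a contradiction.
\endproof

\subsection{Computing the Degree}

We use the standard properties of the Brouwer degree over $0$ of a continuous
map $D \to \R^4$ which does not vanish on $\partial D$. See [{\bf Ll\/}].
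For $\epsilon \geq 0$ define
\begin{equation}
G_{\epsilon}=(e_x-\epsilon,\ f_x-\epsilon,\ e_y-f_y,\ d_x).
\end{equation}

\begin{lemma}
\label{degree}
Let $(\alpha,\beta)$ be the pair coming from our zigzag. For all sufficiently
small $\epsilon>0$, the map $G_{\epsilon}$ does not vanish on $\partial D$
and has degree $\pm 1$.
\end{lemma}

\startproof
We compare $(\alpha,\beta)$ with a model pair
$(\widehat \alpha,\widehat \beta)$.
\begin{itemize}
\item On $[p_0,p_1]$ the path $\widehat \alpha$ moves along the parabola
$y=x^2$ from $x=-3/2$ to $x=1$, passing $x=-1$ at time $p_*$. It rests at
$(1,1)$ during $[p_1,p_2]$. Then it moves linearly to $(-1,3)$.
\item On $[q_3,q_2]$ the path $\widehat \beta$ moves linearly from $(1,-2)$
to $(-1,0)$. It rests there during $[q_2,q_1]$. Then it moves along the
$x$-axis to $x=3/2$, passing $x=1$ at time $q_*$.
\end{itemize}
We take the motions along the parabola and the axis to be smooth, with
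$dx/dt>0$.

Every convex combination of $(\alpha,\beta)$ and
$(\widehat \alpha,\widehat \beta)$ is admissible. Indeed, A1, A2, A3 and the
first half of A4 are convex conditions which hold for both $\alpha$ and
$\widehat \alpha$. On $(p_*,p_2]$ we have $x \geq -1$ for $\alpha$ and $x>-1$
for $\widehat \alpha$. So, for combinations other than $\alpha$ itself, the
second half of A4 follows from the first. The same goes for $\beta$.

Consider $G_{\epsilon}$ along this homotopy of pairs. On a diagonal or a gate
we have $e_x \leq 0$ or $f_x \leq 0$, so there are no zeros there when
$\epsilon>0$. By Lemma \ref{wall}, $G_0$ has no zero on a wall at any time of
the homotopy. By compactness, the same is true of $G_{\epsilon}$ for small
$\epsilon$. So, it suffices to compute the degree for the model, and we may
assume $\epsilon<1/4$.

At a zero for the model we have $\widehat \alpha(s)=(u,u^2)$ and
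$\widehat \beta(t)=(u,0)$ for some $u$. The points $\widehat \alpha(s')$ and
$\widehat \beta(t')$ have first coordinates $u+\epsilon$ and $u-\epsilon$.
In particular $|u| \leq 1-\epsilon$.

If $s'>p_1$ then $t' \geq q_1$. In this case $f_y=0$ and
$e_y=2-(u+\epsilon)-u^2>0$. So, there is no such zero.

If $t'<q_1$ then $s' \leq p_1$. In this case
$$e_y=\epsilon(2u+\epsilon), \hskip 30 pt f_y=1+u-\epsilon \geq 0.$$
These can only agree if $u \geq -\epsilon/2$. But then
$f_y \geq 1-3\epsilon/2>2\epsilon \geq e_y$. Again there is no zero.

In the remaining case $e_y=\epsilon(2u+\epsilon)$ and $f_y=0$. This gives
exactly one zero, at $u=-\epsilon/2$. Near it we can use the first
coordinates $(u,u',w',w)$ of the four points as coordinates on $D$. The map
becomes
$$(u'-u-\epsilon,\ w-w'-\epsilon,\ (u')^2-u^2,\ w-u).$$
Its Jacobian at the zero is $\pm 2\epsilon$. Hence the degree is $\pm 1$.
\endproof

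\newpage

\section{Rectangles on a Stretched Zigzag}

In this chapter we prove Theorem \ref{zigzag}. Let $\gamma$ be a zigzag,
normalized as in \S 4. If the theorem fails, there are rotations $R_n$ tending
to the identity, numbers $\lambda_n \to \infty$, and ratios $r_n \in (0,1]$
such that $S_{\lambda_n}R_n(\gamma)$ has no inscribed rectangle of aspect
ratio $r_n$. Define $\eta_n$ and $\kappa_n$ by Equation \ref{constants}. Note
that $\eta_n \to 0$. After passing to a subsequence, either $\kappa_n$ is
bounded or $\kappa_n \to \infty$. In each case we will find the missing
rectangle for large $n$. For squares, only the first case is needed.

\subsection{The Bounded Case}

Suppose that $\kappa_n$ is bounded. We want to deform the rectangle equation
into the equation $G_{\epsilon}=0$ without creating solutions on
$\partial D$. This takes two preparations, one for the gates and one for the
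diagonals.
\newline
\newline
{\bf The Gates:\/}
Let $a_n \in [p_2,p_3]$ maximize the first coordinate of $R_n\gamma$ on this
interval, and let $b_n \in [q_3,q_2]$ minimize it on that one. By A2 and B2
we have $a_n \to p_2$ and $b_n \to q_2$. We only consider large $n$, so that
$a_n<b_n$. Choose increasing homeomorphisms $\phi_n$ of $[p_0,p_3]$ and
$\psi_n$ of $[q_3,q_0]$, tending uniformly to the identity, with
$\phi_n(p_2)=a_n$ and $\psi_n(q_2)=b_n$. Put
$$\alpha_n=R_n \circ \alpha \circ \phi_n, \hskip 30 pt
\beta_n=R_n \circ \beta \circ \psi_n.$$
These paths lie in $R_n(\gamma)$ and converge uniformly to $\alpha$ and
$\beta$. For the pair $(\alpha_n,\beta_n)$ we have
\begin{equation}
\label{gate}
e_x \leq 0 \hskip 10 pt {\rm or\/} \hskip 10 pt f_x \leq 0
\hskip 15 pt \mbox{at every point of a gate.}
\end{equation}
\newline
{\bf The Diagonals:\/}
By Equation \ref{notdown}, there is a compact interval
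$I \subset (-\pi/2,3\pi/2)$ containing $\Theta(Z)$. Let $\Theta^*(s,t)$ be
the point of $I$ nearest to $\Theta(s,t)$. For $s<t$ and $\tau \in [0,1]$,
let $d^{\tau}(s,t)$ be the vector with length $|\gamma(t)-\gamma(s)|$ and
argument
$$(1-\tau)\Theta(s,t)+\tau\Theta^*(s,t).$$
On $Z$ we have $d^{\tau}=d$ for all $\tau$. Define a function on $D$ by
$$d_n^{\tau}=R_n\,d^{\tau}(\phi_n(s),\psi_n(t)).$$
This makes sense because $\phi_n(s) \leq a_n<b_n \leq \psi_n(t)$. We record
four properties.
\begin{itemize}
\item $d_n^0=\beta_n(t)-\alpha_n(s)$.
\item $d_n^{\tau}$ never vanishes.
\item For large $n$, the vector $d_n^1$ never points straight down.
\item $d_n^{\tau} \to d^{\tau}$ uniformly on $D$, and uniformly in $\tau$.
\end{itemize}

Now we define the deformation. Let $e$ and $f$ be as in Equation \ref{efd},
for the pair $(\alpha_n,\beta_n)$. Given $\epsilon>0$ and
$\tau,\theta \in [0,1]$, put
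$$\xi=(1-\theta)\,\eta_n\big((d_n^{\tau})_y-e_y\big)+\theta\epsilon,$$
\begin{equation}
H_{\tau,\theta}=\Big(e_x-\xi,\ \ f_x-\xi,\ \ e_y-f_y,\ \
(d_n^{\tau})_x+(1-\theta)(\kappa_ne_y-e_x)\Big).
\end{equation}
We move $(\tau,\theta)$ along three sides of the unit square:
\begin{equation}
\label{path}
(0,0) \to (1,0) \to (1,1) \to (0,1).
\end{equation}

\begin{lemma}
\label{homotopy}
There are $\epsilon_0>0$ and $n_0$ such that $H_{\tau,\theta}$ does not vanish
on $\partial D$ when $0<\epsilon \leq \epsilon_0$ and $n \geq n_0$ and
$(\tau,\theta)$ lies on the path in Equation \ref{path}.
\end{lemma}

\startproof
At any zero we have $e=f$ and $e_x=\xi$. First consider a zero on a diagonal.
Here $e=f=0$, so $\xi=0$ and $(d_n^{\tau})_x=0$. If $\theta=0$ these equations
say that $d_n^{\tau}=0$, which is false. If $\tau=1$ then $d_n^1$ is vertical
and so must point up. This makes $\xi>0$. If $\theta=1$ then $\xi=\epsilon>0$.
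So, for large $n$ there are no zeros on the diagonals.

If the lemma is false, we can therefore find a sequence of zeros, with
$n \to \infty$ and $\epsilon \to 0$, all lying on the same wall or gate. Pass
to a subsequence along which the zeros converge, the parameters $\tau$
converge, and $(1-\theta)\kappa_n$ converges to some $\kappa \geq 0$. Since
$\eta_n \to 0$ we have $\xi \to 0$. Hence the limit point satisfies
$$e=f, \hskip 30 pt e_x=0, \hskip 30 pt d^{\tau}_x+\kappa e_y=0$$
for the original pair $(\alpha,\beta)$. By Lemma \ref{wall} we have
$(s,t) \in Z$. So, $d^{\tau}=d$ at the limit point. By Lemma \ref{wall} again,
the limit point is not on a wall.

Thus all the zeros lie on a gate, and in the limit $e=0$ and $d_x=0$. Equation
\ref{notdown} now forces $d_y>0$. Hence $(d_n^{\tau})_y-e_y>0$ far out in our
sequence. For these terms $e_x=f_x=\xi>0$. This contradicts Equation
\ref{gate}.
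\endproof

Fix some $\epsilon \leq \epsilon_0$ to which Lemma \ref{degree} applies. As
$n \to \infty$ the maps $H_{0,1}$ converge uniformly to $G_{\epsilon}$. So,
$H_{0,1}$ has degree $\pm 1$ for large $n$. By Lemma \ref{homotopy}, so does
$H_{0,0}$. In particular, $H_{0,0}$ has a zero in $D$. At this zero put
$z=\alpha_n(s)$ and $v=d_n^0-e$. The equation $H_{0,0}=0$ says that
$$e=f, \hskip 30 pt e_x=\eta_nv_y, \hskip 30 pt v_x=-\kappa_ne_y.$$
The $4$ points
$$z=\alpha_n(s), \hskip 12 pt z+e=\alpha_n(s'), \hskip 12 pt
z+v+e=\beta_n(t), \hskip 12 pt z+v=\beta_n(t')$$
lie on $R_n(\gamma)$. The vectors $e$ and $v$ are not both zero, because their
sum is $d_n^0$. We have solved Equation \ref{rect}, so
$S_{\lambda_n}R_n(\gamma)$ has an inscribed rectangle of aspect ratio $r_n$.
This contradiction finishes the bounded case.

\subsection{The Unbounded Case}

Suppose now that $\kappa_n \to \infty$. This time we look for two short and
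nearly vertical chords, one near each turn.

\begin{lemma}
\label{short}
Let $C$ be a cap. There are constants $\delta,h_0>0$ and a continuous family
of chords of $C$, suitably oriented and indexed by
$(u,h) \in [0,1] \times (0,h_0]$, with the following properties. Their lengths
tend to $0$ uniformly as $h \to 0$. They have a continuous argument which is
at most $\pi/2-\delta$ when $u=0$ and at least $\pi/2+\delta$ when $u=1$.
\end{lemma}

\startproof
Reflecting in a vertical line and replacing $u$ by $1-u$ converts the
statement for right caps into the statement for left caps. So, let $C$ be a
right cap. Parametrize it by $[0,1]$ in the direction which makes it rise, and
choose the branch of $\Theta$ with $\Theta(0,1)=\pi/2$. Let $m$ be a tip. By
Lemma \ref{cap}, the chords ending at $m$ have angles in $I_0$ and the chords
starting at $m$ have angles in $I_1$.

Let $a$ minimize $x\cos \delta-y\sin \delta$ on $[0,m]$ and let $b$ minimize
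$x\cos \delta+y\sin \delta$ on $[m,1]$. For small $\delta>0$ we have $a<m<b$,
because $x(0)=x(1)<x(m)$. The chords $(a,t)$ with $a<t \leq m$ satisfy
$\cos(\Theta+\delta) \geq 0$. They form a connected family, and one of them
has its angle in $I_0$. Hence all their angles lie in $I_0-\delta$. In the
same way, the chords $(s,b)$ with $m \leq s<b$ have their angles in
$I_1+\delta$.

Let $h_0=\min(m-a,b-m)$. The chords $(s,s+h)$, where $s=(1-u)a+u(b-h)$, have
the required properties.
\endproof

Let $C$ be the closure of the component of $\{x>1/3\}$ containing $p_1$, and
let $C'$ be the closure of the component of $\{x<-1/3\}$ containing $q_1$.
These are caps, because $x(p_*)=x(p_3)=-1$ and $x(q_3)=x(q_*)=1$. Lemma
\ref{short} gives a family of chords $e(u,h)$ of $C$, with initial points $z$
and arguments $\Theta$. It also gives a family $f(u',h')$ of chords of $C'$,
with initial points $z'$ and arguments $\Theta'$. The vector $w=z'-z$ is
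bounded, and $w_x \leq -2/3$.

Equation \ref{rect} can be written as $e=N_nv$, where
$$N_nv=\frac{1}{\kappa_n}\Big(\frac{v_y}{\lambda_n^2},\ -v_x\Big).$$
Let $E_n=R_n^{-1}N_nR_nw$. For large $n$, the length of $E_n$ has a positive
lower bound which depends on $n$. As $n \to \infty$, the length of $E_n$ tends
to $0$ and its principal argument tends to $\pi/2$, both uniformly. Consider
the $4$ functions
$$\Theta-\arg E_n, \hskip 20 pt |e|-|E_n|, \hskip 20 pt
\Theta'-\arg E_n, \hskip 20 pt |f|-|E_n|$$
of the $4$ variables $u,h,u',h'$. Fix a large $n$. The first function is
negative when $u=0$ and positive when $u=1$. The second is positive when
$h=h_0$, and negative when $h$ equals some sufficiently small $h_1>0$. The
last two functions behave in the same way with respect to $u'$ and $h'$.

So, we have $4$ continuous functions on a $4$-dimensional box, and each one
has opposite signs on its own pair of opposite faces. The Poincar\'e--Miranda
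Theorem [{\bf Mi\/}] says that such functions have a common zero. At this zero
$e=f=E_n$. The points $z$, $z+e$, $z+w+e$, $z+w$ lie on $\gamma$, and the
nonzero vectors $R_ne$ and $R_nw$ satisfy Equation \ref{rect}. Hence
$S_{\lambda_n}R_n(\gamma)$ has an inscribed rectangle of aspect ratio $r_n$.
This contradiction completes the proof of Theorem \ref{zigzag}, and with it
the proof of the Stretching Theorem.

\newpage

\section{References}

\noindent
[{\bf AI1\/}] T. Asano and Y. Ike, {\it The rectifiable rectangular peg
problem\/}, arXiv 2412.21057
\newline
\newline
[{\bf AI2\/}] T. Asano and Y. Ike, {\it Liouville regular Jordan curves\/},
arXiv 2609.11598 (2026)
\newline
\newline
[{\bf GL1\/}] J. E. Greene and A. Lobb, {\it The rectangular peg problem\/},
Annals of Math. {\bf 194\/} (2021) pp 509-517
\newline
\newline
[{\bf GL2\/}] J. E. Greene and A. Lobb, {\it Floer homology and square
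pegs\/}, arXiv 2404.05179 (2024)
\newline
\newline
[{\bf GL3\/}] J. E. Greene and A. Lobb, {\it Jordan curves inscribe a
positive measure of rectangles\/}, arXiv 2604.17116 (2026)
\newline
\newline
[{\bf Ho\/}] H. Hopf, {\it \"Uber die Drehung der Tangenten und Sehnen ebener
Kurven\/}, Compositio Math. {\bf 2\/} (1935) pp 50-62
\newline
\newline
[{\bf Ll\/}] N. G. Lloyd, {\it Degree Theory\/}, Cambridge University Press
(1978)
\newline
\newline
[{\bf LP\/}] X. Li and Y. Pan, {\it Rectangular pegs on Jordan curves of
finite $p$-variation\/}, arXiv 2609.04918 (2026)
\newline
\newline
[{\bf Ma\/}] B. Matschke, {\it A survey on the square peg problem\/},
Notices of the A.M.S. {\bf 61\/} (2014) pp 346-352
\newline
\newline
[{\bf Me\/}] M. D. Meyerson, {\it Balancing acts\/}, Topology Proc.
{\bf 6\/} (1981) pp 59-75
\newline
\newline
[{\bf Mi\/}] C. Miranda, {\it Un'osservazione su un teorema di Brouwer\/},
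Boll. Un. Mat. Ital. (2) {\bf 3\/} (1940) pp 5-7
\newline
\newline
[{\bf S\/}] R. E. Schwartz, {\it A trichotomy for rectangles inscribed in
Jordan loops\/}, Geometriae Dedicata {\bf 208\/} (2020) pp 177-196
\newline
\newline
[{\bf Ta\/}] T. Tao, {\it An integration approach to the Toeplitz square peg
problem\/}, Forum of Mathematics, Sigma {\bf 5\/} (2017)

\end{document}
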